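# Destroying Densest Subgraphs with Few Deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounded-Density Edge Deletion and Bounded-Density Vertex Deletion ask whether $k$ edges, respectively vertices, can be removed from a graph so that every remaining subgraph has at most $\tau$ edges per vertex. Bazgan, Nichterlein, and Vazquez Alferez showed that they are W[1]-hard and W[2]-hard, respectively, with respect to $k$. We decide for every fixed rational $\tau=p/q$ which of the two problems is fixed-parameter tractable.

Edge deletion always is. It admits a deterministic $(qk)^{O(q^2k)}n^{O(1)}$-time algorithm, a randomized $2^{qk}n^{O(1)}$-time algorithm, a randomized compression to $O(k^q\log k)$ bits, and a $(1+\ln q)$-approximation. For $\tau>1$, the last three bounds are essentially optimal under standard assumptions. If $\tau$ is part of the input, then edge deletion is W[SAT]-hard, and hence W[$t$]-hard for all $t$. Vertex deletion is W[SAT]-hard for every fixed $\tau>1$, which are exactly the densities not covered by known fixed-parameter algorithms.

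## 1 Introduction

How much of a graph has to be removed before no dense part is left? Bazgan, Nichterlein, and Vazquez Alferez [3] turned this question into two computational problems. The density of a graph is its number of edges divided by its number of vertices. Given a graph $G$, a budget $k$, and a target density $\tau$, Bounded-Density Edge Deletion asks for at most $k$ edges whose removal leaves no subgraph of density above $\tau$. Bounded-Density Vertex Deletion asks the same for vertices. Special cases include Maximum Matching, Vertex Cover, and Feedback Vertex Set.

With respect to the solution size $k$, Bazgan et al. proved W[1]-hardness for edge deletion and W[2]-hardness for vertex deletion. Both reductions choose $\tau$ depending on the instance. Bentert et al. [4] later settled the classical complexity of edge deletion for each fixed $\tau$: it is polynomial-time solvable if $2\tau\in\mathbb N$ or $\tau<2/3$, and NP-hard otherwise. To our knowledge, the parameterized complexity with respect to $k$ was unknown for all of the NP-hard densities above one.

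**Our contributions.** Table 1 lists our results. Throughout, $\tau=p/q$ is in lowest terms.

*Table 1. Results for the solution size $k$ and for approximation. The lower bounds for edge deletion with fixed $\tau$ concern $\tau>1$ and rest on standard assumptions.*

| | Upper bound | Lower bound |
|---|---|---|
| **Edge deletion, $\tau=p/q$** | | |
| Deterministic time | $(qk)^{O(q^2k)}n^{O(1)}$ (Thm. 13) | no $2^{o(k)}n^{O(1)}$, $q\ge3$ (Thm. 16) |
| Randomized time | $2^{qk}n^{O(1)}$ (Thm. 14) | no $(2-\varepsilon)^{qk}n^{O(1)}$, large $q$ (Thm. 16) |
| Compression | $O(k^q\log k)$ bits, randomized (Thm. 15) | no $O(k^{q-\varepsilon})$, $q\geq3$ (Thm. 16) |
| Approximation | $1+\ln q$ (Thm. 5) | $\ln q-O(\ln\ln q)$ (Thm. 8) |
| **Edge deletion, $\tau$ in the input** | | W[SAT]-hard (Thm. 19) |
| **Vertex deletion, $\tau$ fixed** | FPT for $\tau\le1$ (known) | W[SAT]-hard for $\tau>1$ (Thm. 20) |

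For edge deletion, the denominator $q$ governs the complexity. The problem is fixed-parameter tractable with respect to $k+q$, so the dependence of $\tau$ on the instance in [3] is unavoidable. Above density one, the problem contains Set Cover with sets of size at most $q$. It also matches that problem in running time, compressibility, and approximability. The last point answers the question in [3] about approximation algorithms.

Without a bound on $q$, the problem is harder than Set Cover, unless W[2] = W[SAT]. We raise both hardness results of [3] for the parameter $k$ to W[SAT], a class containing every level W[$t$]. For vertex deletion, any fixed $\tau>1$ suffices. Our edge deletion result concerns $k$ alone, whereas the W[1]-hardness in [3] also holds when the feedback edge number is added to the parameter.

**Further related work.** For integral $\tau$, vertex deletion is known as $\tau$-Orientable Deletion. Hanaka et al. [14] proved W[2]-hardness and logarithmic inapproximability for it. Chandrasekaran, Chekuri, and Kulkarni [6] proved logarithmic inapproximability for each integer $\tau\ge2$, and obtained a matching approximation through submodular cover. Our approximation takes the same route, and our element gadget plays the role of the trees in these reductions. Structural parameters are studied by Bentert et al. [4], Raupach et al. [22], and Miclăuş, Popa, and Popa [21].

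Our algorithms reduce edge deletion to a parity problem in a gammoid. The randomized ones then build on the matroid methods of Lovász [19], Marx [20], and Kratsch and Wahlström [18]. Derandomizing these methods is a known difficulty. Gurjar et al. [13] need quasipolynomial time, and the deterministic method of Koana and Kumabe [17] treats tuples with one element from each summand of a direct sum. Our tuples lie in a single gammoid, so we give a separate combinatorial algorithm. It pushes cuts towards the terminals, as is done for important separators and closest cuts [18]. Finally, our W[SAT]-hardness proof borrows from Goldschlager, Shaw, and Staples [12] the idea of simulating a circuit with capacities that grow geometrically with the depth.

## 2 Preliminaries

**Notation.** Graphs are simple, and $[\ell]=\{1,\dots,\ell\}$. The input graph $G$ has $n$ vertices and $m$ edges, and $\rho^*(G)$ is the largest density of a subgraph of $G$. In our algorithms we may assume $\tau<n/2$ and $1\le k\le m$. We may also assume $q\le n$, since $\tau$ can be rounded down to the nearest fraction with denominator at most $n$. Randomized algorithms err with probability at most $1/3$.

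A *compression* maps an instance in polynomial time to an equivalent instance of some fixed problem. It is a *kernel* if that problem is the original one. The class W[SAT] consists of the problems with a parameterized reduction to Weighted Formula Satisfiability [1]. That problem asks whether a Boolean formula has a satisfying assignment with exactly $k$ true variables.

**Problem Definitions.** The vertex deletion problem is defined in the same way as the following one. When discussing approximation, we minimize $|F|$.

> **Bounded-Density Edge Deletion**
> **Input:** A graph $G$, an integer $k$, and a rational $\tau\ge0$.
> **Question:** Is there a set $F\subseteq E(G)$ of at most $k$ edges with $\rho^*(G-F)\le\tau$?

All of our lower bounds pass through the next problem. Without slots, it is Set Cover.

> **Set Cover with Slots**
> **Input:** A universe $U$, a family $\mathcal S$ of subsets of $U$, a bipartite graph between $U$ and a set of *slots*, and an integer $k$.
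> **Question:** Can at most $k$ sets be chosen so that the uncovered elements can be matched to distinct adjacent slots?

**Useful Observations.** Give each edge $q$ *tokens*. A *distribution* hands each token to one endpoint of its edge. The following is a well-known form of the characterization of density by fractional orientations (see [4, 22]).

**Lemma 1.** *We have $\rho^*(G)\le p/q$ if and only if some distribution gives every vertex at most $p$ tokens.*

*Proof.* Give each vertex $p$ slots, and make each token adjacent to the slots of both endpoints of its edge. The required distributions correspond to matchings that cover all tokens. Hall's condition says that $q|E'|\le p|V(E')|$ for all $E'\subseteq E(G)$. ∎

Densities below one are easy for the parameter $k$.

**Observation 2.** *For $\tau<1$, both problems are solvable in $(q+1)^kn^{O(1)}$ time.*

*Proof.* Let $h=\lfloor1/(1-\tau)\rfloor\le q$. A graph has $\rho^*\le\tau$ exactly if it is a forest whose trees have at most $h$ vertices [3]. Every other graph contains a tree with $h$ edges or a cycle with at most $h$ edges. Branch on the edges or vertices of this subgraph. ∎

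Let $D$ be a digraph with a set $T$ of $r$ *terminals*. For $A\subseteq V(D)$, let $\lambda(A)$ be the maximum number of vertex-disjoint paths from $A$ to $T$, where one-vertex paths are allowed. This is the rank function of a matroid of rank $r$, called a *strict gammoid*, and it is computable in polynomial time. For a matrix $K$, we write $K[A]$ for the submatrix with column set $A$.

**Lemma 3** ([16, 20]). *This matroid is represented by an $r\times V(D)$ matrix over some field of characteristic two. Moreover, in randomized time polynomial in $|V(D)|$ and $s$, one can compute an $r\times V(D)$ matrix $K$ over $\mathrm{GF}(2^s)$ such that for each $r$-set $A$:*

- *if $\lambda(A)<r$, then $\det K[A]=0$;*
- *if $\lambda(A)=r$, then $\det K[A]\neq0$ with probability at least $1-|V(D)|/2^s$.*

*Proof.* We recall the construction. Let $C$ have rows $V(D)\setminus T$ and columns $V(D)$. Put distinct indeterminates at the positions $(u,u)$ and at the positions $(u,v)$ of arcs, and zeros elsewhere. By Ingleton and Piff [16], $\lambda(A)=r$ if and only if $\det C[V(D)\setminus A]\ne0$. If the rows of $K$ form a basis of the kernel of $C$, then the latter is equivalent to $\det K[A]\ne0$. For the second claim, first substitute random values into $C$, taking $K=0$ if the rank drops, and apply the Schwartz–Zippel lemma. ∎

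## 3 Bounded-Density Edge Deletion

We begin with a polynomial-time approximation, then present the construction behind all our lower bounds, and then turn to the parameter $k$.

### 3.1 Polynomial-time approximation

Deleting an edge removes $q$ tokens. The next lemma describes which tokens it suffices to remove. Let $B_e$ be the set of tokens of an edge $e$, and let $B_F=\bigcup_{e\in F}B_e$.

**Lemma 4.** *In polynomial time one can compute a digraph $D$ on the tokens and a terminal set $T$ such that, for all $F\subseteq E(G)$, we have $\rho^*(G-F)\le\tau$ if and only if $\lambda(B_F)=|T|$.*

*Proof.* Let $M$ be a maximum matching between tokens and slots in the proof of Lemma 1, and let $T$ be the set of unmatched tokens. Add an arc $b\to a$ whenever $b$ is matched and $a\neq b$ is adjacent to the slot $M(b)$.

"⇒:" Let $M'$ be a matching that covers exactly the tokens outside $B_F$. Each $t\in T\setminus B_F$ is the end of an alternating path in $M\triangle M'$. As $M$ is maximum, the other end is not a slot. So it is a token missed by $M'$, that is, a token of $B_F$. The tokens on this alternating path form a path to $t$ in $D$. These paths and the one-vertex paths in $T\cap B_F$ are pairwise disjoint.

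"⇐:" Take $|T|$ disjoint paths from $B_F$ to $T$. On each path $b_0\to\dots\to b_\ell$, give $b_i$ the slot $M(b_{i-1})$ for $i\ge1$. Tokens off the paths are not in $T$ and keep their slots. Only the first tokens of the paths are now unmatched, and they lie in $B_F$. ∎

**Theorem 5.** *Bounded-Density Edge Deletion has a polynomial-time $(1+\ln q)$-approximation.*

*Proof.* The function $g(F)=\lambda(B_F)$ is integer-valued, monotone, and submodular, with $g(\emptyset)=0$ and $g(\{e\})\le q$. For such functions, Wolsey [25] showed that the greedy algorithm finds a set $F$ with $g(F)=g(E(G))$ whose size is within a factor $1+\frac12+\dots+\frac1q\le1+\ln q$ of the minimum. Since $g(E(G))=|T|$, Lemma 4 applies. ∎

### 3.2 Hardness for target densities above one

Let $p>q$. We first build a gadget that uses up any prescribed part of the $p$ tokens a vertex can receive.

**Lemma 6.** *For each $j\in\{0,\dots,p\}$, one can construct in time polynomial in $p$ a rooted graph $R_j$ and a distribution in which the root receives exactly $j$ tokens and every other vertex exactly $p$.*

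*Proof.* As $p$ and $q$ are coprime, there is an $L$ with $2p+2\le L<2p+2+q$ and $q\mid j+Lp$. Start with a path $v_0,\dots,v_L$ rooted at $v_0$. Let $b_i=(j+ip)\bmod q$, so that $b_L=0$. The edge $v_{i-1}v_i$ gives $b_{i-1}$ tokens to $v_{i-1}$ and the rest to $v_i$.

For $i\ge1$, the vertex $v_i$ now has $q-b_{i-1}+b_i$ tokens. This number is congruent to $p$ modulo $q$ and smaller than $p+q$, so it is at most $p$. The root has $j\bmod q$ tokens. Hence each $v_i$ lacks $a_iq$ tokens for an integer $0\le a_i\le p$.

Join $v_i$ to $v_{i+2},\dots,v_{i+1+a_i}$, with indices modulo $L+1$, and give all tokens of these edges to $v_i$. Since $L+1>2(p+1)$, no edge is created twice. ∎

By a vertex of *capacity* $c$ we mean the root of a private copy of $R_{p-c}$. We always use the distribution of Lemma 6 inside this copy, so the vertex can receive $c$ further tokens. Define the *excess* of a graph $H$ as $q|E(H)|-p|V(H)|$. A vertex of capacity $c$, together with its copy, contributes $-c$ to the excess.

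A *link* is a path with $q$ edges whose inner vertices have capacity $q+1\le p$. Its edges and inner vertices contribute $q^2-(q-1)(q+1)=1$ to the excess. Suppose that the $i$-th edge gives $i$ tokens to its first endpoint and $q-i$ to its second. Then each inner vertex receives $q+1$ tokens, the first end of the link receives one, and the last end none. By symmetry, a link thus acts as a single token that may go to either end.

**The construction.** Take an instance of Set Cover with Slots. The *options* of an element are the sets containing it and the slots adjacent to it. We may assume that every element has an option. The graph $G$ has one *part* for each set, slot, and element.

- For a set $S$, take a vertex $v_S$ of capacity $q$, a vertex $v_S'$ of capacity $0$, and the edge $v_Sv_S'$.
- For a slot $y$, take a vertex $v_y$ of capacity $1$.
- For an element $x$ with options $o_1,\dots,o_d$, take vertices $x_1,\dots,x_d$. Add a link between $x_i$ and $x_{i+1}$ for $i<d$, and a link between $x_i$ and $v_{o_i}$ for $i\le d$. The capacity of $x_i$ is the number of indices $i'\in[d]$ with $|i-i'|=1$, which is at most $2\le p$.

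The edges and inner vertices of the links belong to the part of $x$, and each copy of some $R_j$ belongs to the part of its root. So every vertex and every edge lies in exactly one part. The construction takes time polynomial in $p$ and the size of the instance.

For a set $F$ of edges or vertices, call a set, slot, or element *hit* if $F$ meets its part. An element is *intact* if neither it nor any of its options is hit.

**Lemma 7.**

1. *Suppose that the elements not covered by $\mathcal S'\subseteq\mathcal S$ can be matched to slots. Then deleting the vertices $v_S$, $S\in\mathcal S'$, yields $\rho^*\le\tau$. If all sets have size at most $q$, then so does deleting the edges $v_Sv'_S$, $S\in\mathcal S'$.*
2. *If $\rho^*(G-F)\le\tau$, then the intact elements can be matched to distinct adjacent slots.*

*Proof.* (1) Assign each element $x$ to an option $o_i$ that is a set of $\mathcal S'$ or its matched slot. The link to $v_{o_i}$ sends its token to $v_{o_i}$. For $j\ne i$, the link to $v_{o_j}$ sends its token to $x_j$. Each link between consecutive vertices $x_j,x_{j+1}$ sends its token to the end closer to $x_i$. This fills every $x_j$ exactly to its capacity.

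Each edge $v_Sv_S'$ gives all its tokens to $v_S$. Only the vertices $v_S$ with $S\in\mathcal S'$ can now be overloaded, by at most $|S|$ tokens each. Deleting $v_S$ removes this overload. So does deleting $v_Sv_S'$ if $|S|\le q$. Lemma 1 concludes the argument.

(2) Otherwise, Hall's theorem gives a set $U'$ of intact elements whose set $Y'$ of adjacent slots is smaller than $U'$. The parts of these elements and of all their options form a subgraph of $G-F$. In its excess, an element with $d$ options contributes $(2d-1)-(2d-2)=1$, a set contributes $q-q=0$, and a slot contributes $-1$. The excess is $|U'|-|Y'|>0$, a contradiction. ∎

For $q\ge3$, the NP-hardness implied by the next theorem is due to Bentert et al. [4]. What we need is that the optimum is preserved.

**Theorem 8.** *For every fixed $\tau=p/q>1$, Set Cover with sets of size at most $q$ reduces in polynomial time to Bounded-Density Edge Deletion, with the same optimum. Consequently, there is a constant $c$ such that, if $q$ is large enough, approximating the latter within $\ln q-c\ln\ln q$ is NP-hard.*

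*Proof.* Apply the construction without slots. By Lemma 7(1), a cover gives a deletion set of the same size. Conversely, a deletion set $F$ leaves no intact element, by Lemma 7(2). So the hit sets, together with one set for each hit element, form a cover of size at most $|F|$. Trevisan [24] proved the stated inapproximability for Set Cover with sets of size at most $q$. ∎

The hypothesis $\tau>1$ is needed. For $\tau<1$, delete a minimum feedback edge set and solve the remaining forest exactly [3]. Each step costs at most the optimum, so this is a 2-approximation.

### 3.3 Parameterized Complexity Results

Our parameterized algorithms solve the following problem.

> **Block Linkage**
> **Input:** A digraph $D$, a set $T$ of $r=qk$ terminals, and a family $\mathcal B$ of disjoint $q$-subsets of $V(D)$, called *blocks*.
> **Question:** Are there $k$ blocks whose union $A$ satisfies $\lambda(A)=r$?

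**Lemma 9.** *Bounded-Density Edge Deletion reduces in polynomial time to Block Linkage with the same $k$ and $q$.*

*Proof.* Apply Lemma 4 and let the blocks be the sets $B_e$. If $|T|>qk$, then the answer is no. Otherwise, add $qk-|T|$ new terminals, each with an arc from every token and no outgoing arc.

Supersets of solutions are solutions, so we may ask for $|F|=k$. Disjoint paths from $B_F$ onto the old terminals can be shortened until each meets $B_F$ only in its first vertex. The unused tokens of $B_F$ can then go directly to the new terminals. Conversely, no path to an old terminal uses a new one. ∎

We use the exterior algebra in the following form. For a field $\mathbb F$ of characteristic two, let
$$\mathcal A=\mathbb F[\xi_1,\dots,\xi_r]/(\xi_1^2,\dots,\xi_r^2),\qquad \xi_I=\prod_{i\in I}\xi_i .$$
Every linear form in $\mathcal A$ has square zero. Given an $r\times V(D)$ matrix $K$, let
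$$\omega_A=\prod_{v\in A}\ \sum_{i=1}^rK_{iv}\xi_i .$$
Permanents and determinants coincide over $\mathbb F$, so the coefficients of $\omega_A$ are the $|A|\times|A|$ minors of $K[A]$. Thus $\omega_A\omega_{A'}\ne0$ if and only if $A$ and $A'$ are disjoint and the columns of $A\cup A'$ are independent. The elements $\omega_B$ for $B\in\mathcal B$ lie in a space of dimension $\binom rq$.

**FPT wrt. solution size and denominator.** We will select $\binom rq$ blocks that suffice for a solution, without ever computing a matrix.

A set $Q\subseteq V(D)$ is a *flat* if $\lambda(Q\cup\{v\})>\lambda(Q)$ for all $v\notin Q$. It is *proper* if $\lambda(Q)<r$. The smallest flat $\operatorname{cl}(A)$ containing $A$ has rank $\lambda(A)$ and is computable in polynomial time. The *boundary* $\partial Q$ consists of the vertices of $Q$ that are terminals or have an out-neighbor outside $Q$. Every path from $Q$ to $T$ meets $\partial Q$.

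**Lemma 10.** *Every flat $Q$ satisfies $|\partial Q|\le\lambda(Q)$.*

*Proof.* By Menger's theorem, some set $Z$ of size $\lambda(Q)$ meets all paths from $Q$ to $T$. Let $u\in Q\setminus Z$. Then $u\notin T$. If $v$ is an out-neighbor of $u$, then $Z$ also meets all paths from $v$ to $T$. Hence $\lambda(Q\cup\{v\})\le|Z|$, and so $v\in Q$. This shows $\partial Q\subseteq Z$. ∎

Paths to $T$ can be long. However, a few vertices of a path meet all relevant boundaries at once.

**Lemma 11.** *Let $P$ be a path from $A\subseteq V(D)$ to $T$. In polynomial time one can compute vertices $w_1,\dots,w_\ell$ of $P$, with $\ell\le r-\lambda(A)$, such that the following holds. For every proper flat $Q\supseteq A$ there is an index $i$ with $w_1,\dots,w_i\in Q$ and $w_i\in\partial Q$.*

We call $w_1,\dots,w_\ell$ the *witness sequence* of $(A,P)$.

*Proof.* Let $Q_1=\operatorname{cl}(A)$. As long as $Q_i$ is proper, choose $w_i\in P\cap\partial Q_i$. Stop if $w_i\in T$. Otherwise, let $Q_{i+1}$ be the closure of $Q_i$ together with all out-neighbors of $w_i$. One of these lies outside $Q_i$, so the rank increases. This gives the bound on $\ell$.

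Let $Q\supseteq A$ be a proper flat, so $Q_1\subseteq Q$. If $Q_i\subseteq Q$, then $Q_i$ is proper and $w_i\in Q$. If moreover $w_i\notin\partial Q$, then $w_i$ is not a terminal and all its out-neighbors lie in $Q$. In that case $Q_{i+1}$ is defined and contained in $Q$. The process is finite, so it reaches an index $i$ with $w_i\in\partial Q$. ∎

A set $X$ *fits* a block $B$ if $\lambda(X\cup B)=|X|+q$. Given a family $\mathcal R$ of blocks, call $X$ *private* for $B$ if it fits $B$ but no block of $\mathcal R$.

**Lemma 12.** *Given $B$ and $\mathcal R$, in time $r^{O(qr)}|V(D)|^{O(1)}$ one can either find a private set for $B$, or conclude that $B$ has no private set of size $r-q$.*

*Proof.* We explore a search tree down to depth $qr$. Its nodes are vertex sets, and its root is $\emptyset$. At a node $X$, we abandon the branch if $X$ does not fit $B$, and we output $X$ if it is private.

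Otherwise, $X$ fits some $B'\in\mathcal R$. Compute disjoint paths $P_y$ from the vertices $y\in X\cup B'$ to $T$. Let $C$ be the union of the witness sequences of the pairs $(\{y\},P_y)$, so $|C|\le r^2$. The children of $X$ are obtained by adding one vertex of $C$ and removing at most one vertex of $X$. The tree has $r^{O(qr)}$ nodes.

Suppose that $X^*$ is private and $|X^*|=r-q$. We show that the search produces an output. Fix disjoint paths $P^*_x$ from the vertices $x\in X^*\cup B$ to $T$. For $x\in X^*$, let $w_{x,1},\dots,w_{x,\ell_x}$ be the witness sequence of $(X^*,P^*_x)$. Note that $\ell_x\le q$.

Call a set $X$ *good* if
$$X=\{w_{x,j_x}: x\in X^*,\ j_x\le\ell_x\}$$
for some indices $j_x\in[\ell_x+1]$. A good set fits $B$, as the final segments of the fixed paths show. The root is good with $j_x=\ell_x+1$ for all $x$, and there $\sum_x(j_x-1)\le q(r-q)$. It therefore suffices to show that a good node $X$ that is not private has a good child with smaller $\sum_xj_x$.

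Let $B'$ be the block chosen at $X$. Since $X^*$ does not fit $B'$, the flat $Q=\operatorname{cl}(X^*\cup B')$ is proper. By Lemma 10, $|\partial Q|\le r-1$. For $x\in X^*$, let $i_x$ be the index that Lemma 11 gives for $Q$, and set $I=\{x\in X^*:i_x<j_x\}$. We exhibit two subsets of $\partial Q$.

- The vertices $w_{x,i_x}$ with $x\in I$ lie on disjoint paths. So they form a subset of $\partial Q$ of size $|I|$.
- For $x\in X^*\setminus I$ we have $j_x\le i_x$, and hence $w_{x,j_x}\in X\cap Q$. Also $B'\subseteq Q$. Thus at least $(r-q-|I|)+q$ vertices $y$ of $X\cup B'$ lie in $Q$. For each of them, Lemma 11 gives a vertex of $C\cap\partial Q$ on $P_y$. Therefore $|C\cap\partial Q|\ge r-|I|$.

As $|\partial Q|<r$, the two subsets intersect. So $w_{x,i_x}\in C$ for some $x\in I$. Adding this vertex to $X$, and removing $w_{x,j_x}$ if $j_x\le\ell_x$, gives a good child in which $j_x$ has dropped to $i_x$. ∎

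**Theorem 13.** *Bounded-Density Edge Deletion can be solved deterministically in $(qk)^{O(q^2k)}n^{O(1)}$ time. In particular, it is fixed-parameter tractable with respect to $k$ for every fixed $\tau$.*

*Proof.* Apply Lemma 9 and start with $\mathcal R=\emptyset$. Examine the blocks one by one, and add $B$ to $\mathcal R$ if Lemma 12 finds a private set $X$ for it.

We bound $|\mathcal R|$ by the exterior algebra argument of Lovász [19]. For the analysis, take an exact representation from Lemma 3. When $B$ is added, we have $\omega_X\omega_B\ne0$, but $\omega_X\omega_{B'}=0$ for all earlier $B'\in\mathcal R$. So the elements $\omega_B$ with $B\in\mathcal R$ are linearly independent, and $|\mathcal R|\le\binom rq$.

Consider a solution with as many blocks in $\mathcal R$ as possible, and suppose that it contains a block $B\notin\mathcal R$. The union $X^*$ of its other blocks has size $r-q$ and fits $B$. Since $B$ was rejected, $X^*$ fits some $B'\in\mathcal R$. Exchanging $B$ for $B'$ gives a solution with more blocks in $\mathcal R$, a contradiction.

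It remains to test at most $\binom rq^k\le r^r$ subfamilies of $\mathcal R$. ∎

**A faster algorithm and a kernel.** With randomization we can work with a matrix. After Lemmas 3 and 9, the next bound also follows from the Matroid $q$-Parity algorithm of Eiben, Koana, and Wahlström [11]. We give the computation because the compression reuses it.

**Theorem 14.** *Bounded-Density Edge Deletion can be solved in randomized $2^{qk}n^{O(1)}$ time.*

*Proof.* Apply Lemma 9, and compute $K$ by Lemma 3 with $2^s\approx100|V(D)|$. Choose a random field element $\gamma_B$ for each block $B$. The coefficient of $\xi_{[r]}$ in
$$\prod_{B\in\mathcal B}(1+\gamma_B\omega_B)\tag{1}$$
equals
$$\sum_{\mathcal F\subseteq\mathcal B,\ |\mathcal F|=k}\ \det K\Big[\bigcup\mathcal F\Big]\prod_{B\in\mathcal F}\gamma_B .$$
For a no-instance it is zero. For a yes-instance it is nonzero with probability at least $0.9$, by Lemma 3 and the Schwartz–Zippel lemma. Multiplying an element of $\mathcal A$ by a linear form takes $O(r2^r)$ field operations, and $q|\mathcal B|$ such multiplications suffice to evaluate (1). ∎

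**Theorem 15.** *For every fixed $\tau=p/q$, Bounded-Density Edge Deletion has a randomized polynomial kernel and a randomized compression to $O(k^q\log k)$ bits.*

*Proof.* By [4], we may assume that the problem is NP-hard and $q\ge3$, since it is polynomial-time solvable otherwise. Apply Lemma 9. Each of the following three steps errs with probability at most $0.1$.

*Step 1: few blocks.* Compute $K$ as above. Keep at most $\binom rq$ blocks whose elements $\omega_B$ form a basis of the span of all $\omega_B$. Suppose that $\omega_{B_1}\cdots\omega_{B_k}\ne0$ for some solution. Expanding each factor in the basis yields $k$ kept blocks with nonzero product, and these form a solution.

*Step 2: few vertices.* Let $S$ be the union of the kept blocks. The cut-covering lemma of Kratsch and Wahlström [18] finds in randomized polynomial time a set $Z$ of $O(|S|r^2)$ vertices with the following property: for every $A\subseteq S$, it contains a minimum vertex set meeting all paths from $A$ to $T$.

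Keep only the vertices of $Z'=Z\cup S\cup T$. Put an arc $u\to v$ whenever $D$ has a path from $u$ to $v$ with no inner vertex in $Z'$. A subset of $Z'$ separates $A\subseteq S$ from $T$ in the new digraph exactly if it does so in $D$. So $\lambda(A)$ is unchanged.

We now have a Block Linkage instance of size $k^{O(1)}$. That problem is in NP, so it reduces back to edge deletion at density $\tau$. This gives the kernel.

*Step 3: few bits.* Choose $K$ and the $\gamma_B$ afresh for the small instance, now with $s=O(\log k)$. Output $k$, the field, and
$$w=\sum_B\gamma_B\omega_B=\sum_{|I|=q}w_I\xi_I .$$
This takes $O(k^q\log k)$ bits. We claim that $w$ determines the product (1), and hence the answer. (The relevant coefficient is a hyperpfaffian in the sense of Barvinok [2].)

For homogeneous $w$ of degree $q$, define $E(w)=\prod_{|I|=q}(1+w_I\xi_I)$. Since $\xi_I^2=0$, we have $E(w+w')=E(w)E(w')$.

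Let $\ell$ be a linear form, and let $u=\sum_Ju_J\xi_J$ be homogeneous of degree $q-1\geq1$. All monomials of $u_J\xi_J\ell$ contain $\xi_J$, so $E(u_J\xi_J\ell)=1+u_J\xi_J\ell$. Using $\ell^2=0$, we get
$$E(u\ell)=\prod_J(1+u_J\xi_J\ell)=1+u\ell .$$
Each $\gamma_B\omega_B$ has the form $u\ell$. Hence $E(w)$ equals (1). ∎

**Matching lower bounds.** The Set Cover Conjecture [7] states that for every $\varepsilon>0$ there is a $\Delta$ such that Set Cover with sets of size at most $\Delta$ cannot be solved in $O((2-\varepsilon)^{|U|})$ time.

**Theorem 16.** *Fix $\tau=p/q>1$ with $q\ge3$, and let $0<\varepsilon<1$. Then Bounded-Density Edge Deletion has*

1. *no compression to $O(k^{q-\varepsilon})$ bits, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$;*
2. *no $2^{o(k)}n^{O(1)}$-time algorithm, unless the Exponential Time Hypothesis fails;*
3. *no $(2-\varepsilon)^{qk}n^{O(1)}$-time algorithm if $q\ge q_0(\varepsilon)$, unless the Set Cover Conjecture fails.*

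*Proof.* By Theorem 8, it suffices to prove these bounds for Set Cover with $k$ sets of size at most $q$.

(1) Dell and Marx [8] proved this bound for Perfect $q$-Set Matching, which is the case $|U|=qk$.

(2) Under the hypothesis, Set Cover with sets of size at most three has no $2^{o(|U|)}$-time algorithm [15], and we may assume $k\le|U|$.

(3) Take $\Delta$ from the conjecture for $\varepsilon/2$, and let $q>\Delta$. Consider an instance with sets of size at most $\Delta$ and budget $t$. After closing the family under subsets, we may look for a partition of $U$.

For each $j\in[\Delta]$, let $g_j=\lfloor(q-1)/j\rfloor$. Guess the number $t_j$ of sets of size $j$ in the partition, subject to $\sum_jt_j\le t$ and $\sum_jjt_j=|U|$. Also guess $t_j\bmod g_j$ of these sets, and regard their elements as covered. There are polynomially many guesses.

Let $k_j=\lfloor t_j/g_j\rfloor$ and $k=\sum_jk_j$. Add $k_j$ new *markers* of type $j$ to the universe. Each new set consists of one marker of type $j$ and the not yet covered elements of $g_j$ old sets of size $j$. So it has at most $q$ elements.

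A correct guess gives a cover by $k$ new sets. Conversely, such a cover uses exactly $k_j$ sets of type $j$, and so yields a cover by at most $t$ old sets. Since $jg_j\ge q-\Delta$, we have $qk\le|U|\,q/(q-\Delta)$. For large $q$ we have $(2-\varepsilon)^{q/(q-\Delta)}<2-\varepsilon/2$, which proves the claim. ∎

These bounds extend to randomized algorithms. For (2) and (3), one assumes the randomized versions of the hypotheses. The bound in (1) is proved in [8] by an OR-composition, so it holds for bounded-error compressions by Drucker [10].

**W[SAT]-hardness wrt. solution size.** So far we have not used slots. They allow Hall's condition to evaluate a formula.

**Lemma 17.** *Set Cover with Slots is W[SAT]-hard with respect to $k$.*

*Proof.* Let $\varphi(z_1,\dots,z_\nu)$ be a formula, and let $1\le k\le\nu$. Introduce variables $z_{g,a}$ for $g\in[k]$ and $a\in[\nu]$. Replace each $z_a$ by $\bigvee_gz_{g,a}$, and add the conjuncts $\neg(z_{g,a}\wedge z_{g',a})$ for all $a$ and $g\ne g'$. Call the result $\psi$. A *selection* is an assignment that makes exactly one $z_{g,a}$ true for each $g$. Then $\varphi$ has a satisfying assignment of weight $k$ if and only if some selection satisfies $\psi$.

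By Spira's theorem [23], we can rewrite $\psi$ in polynomial time as a binary tree of depth $O(\log|\psi|)$. Its leaves are variables, and each inner node $v$ applies a Boolean function $f_v$ to its children $v'$ and $v''$. We may assume that the root $\hat v$ is an inner node.

*A polynomial that evaluates $\psi$.* Let $u_{g,a}=1-z_{g,a}$. For each inner node $v$, introduce 0/1-variables $y_{v,0}$ and $y_{v,1}$. For a leaf $v$ labeled $z_{g,a}$, use the abbreviations
$$y_{v,0}=u_{g,a},\qquad y_{v,1}=\prod_{b\ne a}u_{g,b}.$$
For inner nodes $v$, let $c_v=7^{\operatorname{depth}(v)}$, where the root has depth zero, and let $W=\sum_vc_v$. These numbers are polynomially bounded. Define
$$P_v=2\sum_{i,j\in\{0,1\}}y_{v',i}\,y_{v'',j}\,y_{v,f_v(i,j)}-y_{v,0}-y_{v,1},\qquad \Phi=y_{\hat v,0}+\sum_vc_vP_v .$$

We claim that a selection satisfies $\psi$ if and only if $\Phi\le W$ for all values of the $y$-variables.

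Fix a selection. Call a node $v$ with truth value $b$ *correct* if $y_{v,b}=1$ and $y_{v,1-b}=0$. Let $e_v=0$ if $v$ is correct, and $e_v=1$ otherwise. All leaves are correct. If both children of $v$ are correct, then $P_v=y_{v,b}-y_{v,1-b}$. This is $1$ if $v$ is correct, and at most $0$ otherwise. In every case $P_v\le7$. Hence
$$P_v\le1-e_v+7(e_{v'}+e_{v''}).$$
Multiply by $c_v$ and sum. The terms $e_v$ cancel for all inner nodes other than the root, so
$$\Phi\le y_{\hat v,0}+W-e_{\hat v}.$$
If $\psi$ is true, then $y_{\hat v,0}\le e_{\hat v}$, and so $\Phi\le W$. If $\psi$ is false, then making all nodes correct gives $\Phi=W+1$. This proves the claim.

*The instance.* Apart from the terms $-c_vy_{v,i}$, the polynomial $\Phi$ is a sum of monomials with positive integer coefficients. Create:

- a set $S_{g,a}$ for every variable $z_{g,a}$;
- $c_v$ slots for each variable $y_{v,i}$ of an inner node, and $W$ further *common* slots;
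- for each $g$, an element that lies exactly in the sets $S_{g,1},\dots,S_{g,\nu}$ and has no adjacent slot;
- for each positive term $\alpha h$, with coefficient $\alpha$ and monomial $h$, a group of $\alpha$ elements. They lie in $S_{g,a}$ if and only if $u_{g,a}$ occurs in $h$. They are adjacent to the common slots and to the slots of all $y$-variables in $h$.

The elements of the third kind force a solution to contain exactly one set $S_{g,a}$ for each $g$. Such choices correspond to selections, with $u_{g,a}=0$ exactly for the chosen sets. The elements of a monomial are uncovered if and only if all its $u$-variables equal $1$.

By Hall's theorem, the uncovered elements can be matched if and only if the following holds for every set $Y$ of $y$-variables: at most $W+\sum_{y_{v,i}\in Y}c_v$ uncovered elements have all their $y$-variables in $Y$. This says precisely that $\Phi\le W$ at the indicator vector of $Y$. The claim completes the proof. ∎

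In the graph of Section 3.2, a solution might also delete inside the parts of elements or slots. Replication makes this useless.

**Lemma 18.** *Let $\tau=p/q>1$. From an instance of Set Cover with Slots one can compute, in time polynomial in its size and $p$, an equivalent instance $(G,k,\tau)$ of Bounded-Density Vertex Deletion with the same $k$. If $q\ge(k+1)|U|$, then $(G,k,\tau)$ is also an equivalent instance of Bounded-Density Edge Deletion.*

*Proof.* We may assume $k\le|\mathcal S|$. Take $k+1$ disjoint copies of the bipartite graph of elements and slots, and let each set contain all copies of its elements. Build $G$ from this instance as in Section 3.2.

"⇒:" A solution of the original instance solves all copies at once, and the sets now have size at most $(k+1)|U|$. Apply Lemma 7(1).

"⇐:" Let $F$ be a deletion set of size at most $k$. In some copy, no element and no slot is hit. In that copy, every element outside the hit sets is intact. By Lemma 7(2), the at most $k$ hit sets solve the original instance. ∎

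**Theorem 19.** *Bounded-Density Edge Deletion is W[SAT]-hard with respect to $k$. This holds even if $\tau$ is restricted to an arbitrary fixed nonempty open interval $J\subseteq(1,\infty)$.*

*Proof.* We may assume that $J$ is bounded. Given an instance of Set Cover with Slots, choose a polynomially bounded prime $q\ge(k+1)|U|$ so large that $J$ contains two consecutive multiples of $1/q$. One of them is a fraction $p/q$ in lowest terms, and $p=O(q)$. Apply Lemmas 17 and 18. ∎

## 4 Bounded-Density Vertex Deletion

A deleted edge frees only $q$ tokens, whereas a deleted vertex can free arbitrarily many. This is why the same construction now gives hardness for a fixed denominator.

**Theorem 20.** *Fix a rational $\tau\ge0$. If $\tau\le1$, then Bounded-Density Vertex Deletion is fixed-parameter tractable with respect to $k$. If $\tau>1$, then it is W[SAT]-hard with respect to $k$, and it has no polynomial-time $o(\log n)$-approximation unless $\mathrm P=\mathrm{NP}$.*

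*Proof.* The case $\tau<1$ is Observation 2. For $\tau=1$, the problem is Pseudoforest Deletion, which Bodlaender, Ono, and Otachi [5] solve in $3^kn^{O(1)}$ time.

For $\tau>1$, W[SAT]-hardness follows from Lemmas 17 and 18. Moreover, the proof of Theorem 8 applies to vertex deletion with no bound on the set sizes. So Set Cover reduces to the problem in polynomial time, with the same optimum, and approximating Set Cover within a sublogarithmic factor is NP-hard [9]. ∎

The inapproximability was known for integers $\tau\ge2$ [6, 14]. Theorem 20 extends it to all $\tau>1$, and it strengthens the W[2]-hardness in [3, 14].

## 5 Conclusion

For each fixed rational target density, we now know whether the two problems are fixed-parameter tractable with respect to the solution size, assuming FPT ≠ W[SAT]. Edge deletion always is, at a cost determined by the denominator. Vertex deletion is exactly when the density is at most one.

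Two gaps remain. First, for fixed $\tau$ our deterministic algorithm takes $k^{O(k)}n^{O(1)}$ time, while the randomized one takes $2^{O(k)}n^{O(1)}$. Is there a deterministic single-exponential algorithm, or a deterministic polynomial kernel? Second, both problems lie in W[P], since a solution can be verified in polynomial time. Are they W[P]-complete? Our reduction does not extend to general circuits, because its weights grow exponentially with the depth.
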